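# Mistake-Bounded Language Generation in Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that language generation with a logarithmic number of mistakes needs only polynomial memory, for every countable collection of languages. A generator reads distinct strings of an unknown language $L_i$, in an order fixed in advance, and before each one it must output an unseen string of $L_i$. It never learns whether an output was correct. We give a randomized generator that stores $\mathrm{poly}(b,n,1/\eta)$ bits, where $b$ is a parameter and $n$ is the length of the longest example so far. With probability $1-\eta$, it makes $O(\log i)$ mistakes in total if $i\le 2^b$, and finitely many for any other target. This matches the best bound for unlimited memory up to a constant factor. When membership is decidable in polynomial space, as it is for automata and context-free grammars, the whole computation fits in polynomial space at the cost of $\log\log(b+n+1)$ further mistakes. We also prove that the dependence on $\eta$ is necessary. For $s$-state DFAs, memory plus mistakes must be at least $\min\{2^s,1/\eta\}^{\Omega(1)}$. In particular, deterministic guarantees and guarantees in expectation require exponential memory. So do repeated examples and adaptive adversaries.

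**Keywords:** Language Generation in the Limit, Mistake Bounds, Space Complexity, Streaming Algorithms

## 1 Introduction

A language model reads far more text than it can store, and it still learns to produce valid text that it has never read. The known general guarantees on the number of errors in this task assume that the learner can consult every past example. This raises a basic question: how much must a learner remember in order to generate with few errors?

**Generation in the Limit.** Gold (1967) showed that positive examples do not suffice to identify even an unknown regular language. Kleinberg and Mullainathan (2024) asked only that the learner eventually output unseen strings of the target. They proved that this is possible for every countable collection. The last mistake, however, can come extremely late, already for regular languages (Arenas et al., 2025).

**Mistake-Bounded Generation.** Kleinberg, Peale and Reingold (2026) therefore count mistakes. Building on Joshi et al. (2025), they achieve the optimal bound $\lfloor\log_2N\rfloor$ for $N$ languages, and $O(\log i)$ for the $i$-th language of a countable collection. Their algorithm stores the entire history and one weight per language. Both can be exponential in the length of the strings and of the target's description. Polynomial *time* is out of reach in general: Jimenez, Kozachinskiy and Opazo (2026) exclude it assuming one-way functions, and Li et al. (2026) exclude it relative to a random oracle.

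**Space-Efficient Generation.** Flammarion et al. (2026) introduced generation under a budget of bits. For the collection $\mathcal C_{s,k}$ of languages of $s$-state DFAs over $k$ letters, their learner uses $\mathrm{poly}(s,k)$ space and converges to a subset of the target that misses finitely many strings. They prove that exact identification takes exponential space, and they ask about non-uniform learners and about tradeoffs with other resources such as samples. Kleinberg, Mehrotra, Saberi and Velegkas (2026) show that a generator that outputs infinite sets needs no past examples at all, provided each example repeats finitely often. Neither work bounds the number of mistakes.

**Overview and Contributions.** We prove that small memory and few mistakes can be achieved together, for every countable collection. The generator needs no bound on the size of the target. It relies on a small failure probability, distinct examples, and a stream that does not react to its outputs. We show that removing any one of these forces exponential memory or exponentially many mistakes, already for $\mathcal C_{s,2}$.

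**Roadmap.** Section 2 defines the model and states the results. Section 3 constructs the generator. Section 4 proves the main lower bound, and Section 5 lists open questions.

## 2 Framework and Main Results

Logarithms are binary and $\Sigma=\{0,1\}$. Larger alphabets reduce to this one by a fixed-length code. Fix a finite or countable collection $L_1,L_2,\ldots\subseteq\Sigma^*$.

**Definition 1 (Mistake-Bounded Generation).** An adversary fixes a target $K=L_i$ and a finite or infinite *stream* $x_1,x_2,\ldots$ of distinct strings of $K$. In round $t$ the generator outputs a string $y_t$ and then reads $x_t$. Put $S_t=\{x_1,\ldots,x_t\}$. Round $t$ is a *mistake* if $y_t\notin K\setminus S_{t-1}$.

This is the game of Kleinberg, Peale and Reingold (2026), with the stream chosen before the generator's coins. As in their game, the stream need not exhaust $K$, and the generator may repeat its own outputs. Making finitely many mistakes is generation in the limit. Let $n_t=\max_{r\le t}|x_r|$, with $n_0=0$.

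**Definition 2 (Memory and Workspace).** In round $t$ a generator tosses fresh coins. It computes $y_t$ from its state and these coins, and computes its next state from the same data and $x_t$. Its *memory* is the bit length of its state, including any random seeds it keeps. If the generator is a Turing machine, its *workspace* also includes the space used by these computations.

**Theorem 3 (Few Mistakes with Polynomial Memory).** *For every collection, every integer $b\ge1$ and every $\eta\in(0,1)$, there is a generator with $\mathrm{poly}(b,n_t,1/\eta)$ bits of memory after round $t$ that has the following property. For every target $L_i$ and every stream, with probability at least $1-\eta$, the total number of mistakes is at most*

1. *$5\log(2i)$, if $i\le2^b$;*
2. *$(18+7q)\log(2i)$ for arbitrary $i$, where $q<i$ is the number of examples of length less than $\log i-b$.*

*The polynomial does not depend on the collection.*

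If $i$ encodes an automaton or a grammar, then $\log i$ is its description length. Part 1 thus gives $O(ks\log s)$ mistakes for $\mathcal C_{s,k}$. Part 2 with $b=1$ gives a non-uniform learner that knows nothing about the size of the target. It generates every target in the limit with probability $1-\eta$, and it makes $O(\log i)$ mistakes whenever the examples are at least as long as the target's description.

Unlike the bound of Flammarion et al. (2026), our memory bound grows with the length of the examples. Their bound also covers workspace, which Theorem 3 cannot do because its languages may be undecidable. The next theorem covers workspace.

**Theorem 4 (Polynomial Workspace).** *Suppose that "$x\in L_j$" is decidable in space $\mathrm{poly}(\log j,|x|)$. Then there is a generator with workspace $\mathrm{poly}(b,n_t,1/\eta)$ such that, with probability at least $1-\eta$ and for all $t$ simultaneously, the number of mistakes in the first $t$ rounds exceeds the bound of Theorem 3 by at most $\log\log(b+n_t+1)$. For a finite collection of regular languages, the total number of mistakes is finite on the same event.*

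The hypothesis holds for the collections of all DFAs, NFAs, context-free grammars, context-sensitive grammars and Boolean circuits.

One might expect the memory to depend on $\log(1/\eta)$ rather than $1/\eta$. This is false. Our lower bounds concern memory alone and allow unlimited computation.

**Theorem 5 (Memory–Mistake–Confidence Tradeoff).** *There is a constant $c>0$ such that the following holds whenever $\min\{2^s,1/\eta\}$ is sufficiently large, with $\eta=0$ allowed. Suppose a generator for $\mathcal C_{s,2}$, on every stream of strings of length at most $s$, uses $m$ bits of memory and makes at most $R$ mistakes with probability at least $1-\eta$. Then*
$$m+R\ \ge\ \min\{2^s,1/\eta\}^{c}.$$
*If $R$ instead bounds the expected number of mistakes, then $m+R\ge2^{cs}$ for all large $s$.*

The hard streams consist of independent uniform examples of a single length. The two assumptions on the stream are needed as well.

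**Theorem 6 (Adaptivity and Repetitions).** *For every $n$ there are two languages with $O(n)$-state DFAs such that the following holds. Suppose a generator, on examples of length $n$, uses $m$ bits of memory and makes at most $R$ mistakes with probability at least $0.9$. Then $m+R\ge2^{\Omega(n)}$ in each of these settings:*

1. *the examples are distinct, but $x_t$ may depend on $y_1,\ldots,y_t$;*
2. *the stream is fixed in advance, each string may occur twice, and mistakes count only in rounds where $x_t$ is new.*

With unlimited memory, one mistake suffices for these two languages in both settings.

## 3 Upper Bounds

**Recalling the doubling generator.** Kleinberg, Peale and Reingold (2026) assign a weight to each language and output the unseen string that is missing from the least total weight. They then double the weights of the languages that miss $y_t$ and set to zero those that miss $x_t$. Since $x_t$ was itself a candidate, the total weight cannot increase. Every mistake doubles the weight of the target, so there are few mistakes.

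Three things stand in the way of a small-memory version. Finding an unseen string seems to require the history. The zero weights depend on all past examples. The doublings depend on all past outputs, because the generator cannot tell which of them were wrong.

We handle the first two problems with a dichotomy. A small sketch of the history yields either an unseen string that is safe to output, or a short description of the history itself. We handle the third by occasionally repeating an output until it appears in the stream.

**Parameters.** Say that a length $\ell\ge0$ *covers* an index $j$ if $j\le2^{b+\ell}$. Let $\pi_j=2^{-1-2\lfloor\log j\rfloor}$, so that $\sum_j\pi_j\le1$ and $\pi_j\ge1/(2j^2)$. Let $\theta_\ell$ be the largest power of two not exceeding $\eta/(10(b+\ell+1))$, and put
$$
\eta_\ell=\frac{\eta}{4(\ell+1)(\ell+2)},\qquad
M_\ell=\frac1{\theta_\ell}\Big\lceil\log\frac{2^{\ell+2}}{\eta_\ell}\Big\rceil,\qquad
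\gamma_\ell=\frac1{M_\ell(\ell+1)(\ell+2)},\qquad
r_\ell=\frac{24(\ell+1)}{\gamma_\ell}.
$$
The integers $M_\ell$, $1/\gamma_\ell$ and $r_\ell$ are $\mathrm{poly}(b,\ell,1/\eta)$. Moreover,
$$\sum_{\ell}\eta_\ell=\frac\eta4,\qquad \sum_{\ell}M_\ell\gamma_\ell=1,\qquad(1-\theta_\ell)^{M_\ell}\le\frac{\eta_\ell}{2^{\ell+2}}.\tag{1}$$
Write $S_t^\ell=S_t\cap\Sigma^\ell$.

### 3.1 Comparing the history with a hypothesis

We use a standard linear sketch of the kind used for $\ell_0$-sampling (Jowhari, Sağlam and Tardos, 2011). Finding an unseen string in a stream, with no target language involved, is the missing item problem studied by Stoeckl (2023). Appendix A proves the version we need.

**Lemma 7 (Sketch).** *For every $\ell$ and $\delta\in(0,1)$ there is a random map $\sigma$ from subsets of $\Sigma^\ell$ to bit strings, with $\sigma(D\triangle D')=\sigma(D)\oplus\sigma(D')$, and a decoder with the following property. For each fixed $D$, with probability at least $1-\delta$, the decoder applied to $\sigma(D)$ returns "empty" if $D=\emptyset$ and an element of $D$ otherwise. The seed, the values, the evaluation on singletons and the decoder all take space $\mathrm{poly}(\ell,\log(1/\delta))$.*

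From $\sigma(S_t^\ell)$ and a set $G$ we can therefore find an element of $G\triangle S_t^\ell$. Our queries $G$ will depend on earlier answers, so we draw them from a family small enough for a union bound.

Put $L_0=\Sigma^*$. Call $G\subseteq\Sigma^\ell$ *simple* if there are indices $j_1,\ldots,j_{r_\ell}$ between $0$ and $2^{b+\ell}$ with
$$G=\big\{y\in\Sigma^\ell:\ \#\{a:y\notin L_{j_a}\}<6(\ell+1)\big\}.$$
A simple set has a description of $\mathrm{poly}(b,\ell,1/\eta)$ bits.

The generator maintains a sketch of $S_t^\ell$ for each $\ell\le n_t$, with error parameter
$$\delta_\ell=\eta_\ell\,2^{-\ell-1}\,(2^{b+\ell}+1)^{-r_\ell}.$$
It draws the seed when $n_t$ first becomes at least $\ell$. The sketch has $\mathrm{poly}(b,\ell,1/\eta)$ bits.

Call the sketches *correct* if the decoder succeeds on $G\triangle S_t^\ell$ for all $\ell$, all $t$ and all simple $G\subseteq\Sigma^\ell$. The stream is fixed, and $S_t^\ell$ takes at most $2^{\ell+1}$ values. Hence correctness depends only on the seeds and has probability at least $1-\eta/4$.

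The next lemma shows that simple sets are expressive enough. It is the usual sampling argument (Althöfer, 1994; Lipton and Young, 1994). Votes of sampled hypotheses were used as equivalence queries by Bshouty et al. (1996).

**Lemma 8 (Simple Sets Suffice).** *Let $v_j\ge0$ be weights on the indices covered by $\ell$, with total at most $2$, and put $\mu(y)=\sum_{j:\,y\notin L_j}v_j$. Then some simple set $G$ satisfies*
$$\{y\in\Sigma^\ell:\mu(y)\le\gamma_\ell/4\}\ \subseteq\ G\ \subseteq\ \{y\in\Sigma^\ell:\mu(y)\le\gamma_\ell\}.$$

*Proof.* Draw $j_1,\ldots,j_{r_\ell}$ independently, choosing $j$ with probability $v_j/2$ and $0$ with the remaining probability. The count $\#\{a:y\notin L_{j_a}\}$ is binomial with mean $r_\ell\mu(y)/2$. This mean is at most $3(\ell+1)$ if $\mu(y)\le\gamma_\ell/4$, and it exceeds $12(\ell+1)$ if $\mu(y)>\gamma_\ell$. In either case, the Chernoff bounds put the count on the wrong side of $6(\ell+1)$ with probability at most $e^{-(\ell+1)}$. Take a union bound over the $2^\ell$ strings. ∎

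### 3.2 Either a safe string or the whole history

A *rule* of length $\ell$ is a pair $(P,y)$ with *body* $P\subseteq\Sigma^\ell$ and *head* $y\in\Sigma^\ell$. It expresses the claim that a language containing $P$ also contains $y$. An index $j$ *violates* the rule if $\ell$ covers $j$, $P\subseteq L_j$ and $y\notin L_j$.

The generator stores a list of rules, possibly with repetitions. The list defines the *rule weights*
$$w_j=\pi_j\cdot2^{\#\{\text{stored rules violated by }j\}}.$$
No rule weight is ever set to zero. Each rule carries the examples that justify it, so deleting a rule can only lower the weights.

The following procedure is used in round $t$.

> **Search**$(\ell)$. Start with $P=\emptyset$ and repeat the following. Let $G$ be the first simple set that satisfies Lemma 8 for the weights $v_j=w_j\mathbf 1[P\subseteq L_j]$. Decode $\sigma(G)\oplus\sigma(S_{t-1}^\ell)$.
>
> - If the answer is "empty", return the description of $G$.
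> - If the answer is a string $z\in G$, return the rule $(P,z)$.
> - If the answer is a string $z\notin G$, add $z$ to $P$ and continue.

**Lemma 9 (Dichotomy).** *If $\sum_jw_j\le2$, then Search$(\ell)$ halts with $|P|\le8/\gamma_\ell$, and the violators of any rule it returns have total weight at most $\gamma_\ell$. If the sketches are correct, it returns either a description of $S_{t-1}^\ell$ as a simple set, or a rule $(P,y)$ with $P\subseteq S_{t-1}$ and $y\notin S_{t-1}$.*

*Proof.* A string $z\notin G$ has $\mu(z)>\gamma_\ell/4$. Adding it to $P$ lowers $\sum_jv_j$ by $\mu(z)$, so this happens at most $8/\gamma_\ell$ times. If $z\in G$, the violators of $(P,z)$ have weight $\mu(z)\le\gamma_\ell$.

With correct sketches, "empty" means $G=S_{t-1}^\ell$, and any other answer lies in $G\triangle S_{t-1}^\ell$. So answers in $G$ are unseen and answers outside $G$ are seen. ∎

The generator may use infinitely many rules over time. It deletes a rule when the head appears in the stream, since the target cannot violate such a rule. The next lemma shows that deleted rules leave no trace in the total weight.

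**Lemma 10 (Few Wrong Rules).** *Suppose that every rule is produced by Search from the list as it stands just before that rule is stored. Suppose also that at most $M_\ell$ rules of length $\ell$ are stored at any time, and that a rule is deleted only when its head arrives. Then $\sum_jw_j\le2$ at all times. If the sketches are correct, at most $2\log(2i)$ rules are ever stored that have a length covering $i$ and a head outside $K=L_i$.*

*Proof.* We use induction on time. List the currently stored rules in order of creation as $\rho_1,\ldots,\rho_p$. Telescoping gives
$$\sum_jw_j=\sum_j\pi_j+\sum_{a=1}^p\ \sum_{j\text{ violates }\rho_a}\pi_j\,2^{\#\{a'<a\,:\ j\text{ violates }\rho_{a'}\}}.$$
The rules $\rho_1,\ldots,\rho_{a-1}$ were all stored when $\rho_a$ was created. So the inner sum is at most the weight that the violators of $\rho_a$ had at that time. By Lemma 9 this is at most $\gamma_\ell$, where $\ell$ is the length of $\rho_a$. By (1), the total is at most $2$.

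Now consider a rule whose length covers $i$ and whose head is outside $K$. Its body consists of examples, so $i$ violates it. Its head never arrives, so it is never deleted. After $p$ such rules we have $2^p\pi_i\le2$, and hence $2^p\le4i^2$. ∎

### 3.3 Choosing among the lengths

If every length covers the target, we can now proceed as follows. When some search returns a rule, output its head. Otherwise the entire history is known, and we can take one step of the doubling generator. To handle all targets at once, we let a second system of weights make this choice.

The *phase* of round $t$ is $n=n_{t-1}$. Since the examples are distinct, $t\le2^{n+1}$. The algorithm below declares each length either *open* or *known*. An open length proposes a string. For a known length $\ell$, the set $S^\ell_{t-1}$ is available exactly. An *action* is either an open length or an unseen string of a known length. A string chosen as an action is a *direct output*.

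Let $q_j$ be the number of examples so far whose length does not cover $j$. If $\lambda$ is the least length covering $j$, then $q_j+1\le2^\lambda\le j$. Let $\beta_j$ be the largest power of two not exceeding $1/(q_j+2)$. If the phase covers $j$, the *charge* of an action to $j$ is
$$c_j(y)=\mathbf 1[y\notin L_j]\ \text{ for a string }y,\qquad c_j(\ell)=\beta_j\,\mathbf 1[\ell\text{ does not cover }j]\ \text{ for a length }\ell.$$
If the phase does not cover $j$, all charges to $j$ are zero.

Let $C_j$ be the total charge to $j$ of the actions chosen so far, omitting direct outputs that have since appeared in the stream. The generator also keeps *snapshots* $A_\ell\subseteq S_t^\ell$, initially empty, with union $A$. Define
$$u_j=\frac{\pi_j\,2^{C_j}}{q_j+1}\,\mathbf 1[A\subseteq L_j],\qquad \mathrm{cost}(a)=\sum_ju_j\,c_j(a).$$
Only finitely many indices are charged in any round, so some action has minimum cost.

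### 3.4 The final algorithm

It remains to limit the number of stored rules and direct outputs. Whenever the generator stores one, it *commits* to the output string with a small probability. It then reuses that string instead of storing more. Few stored strings are wrong, so a commitment to a wrong string is unlikely. Yet many strings cannot accumulate without one of them being committed to.

There is at most one commitment for each length and at most one *global* commitment.

> **Round $t$, with phase $n=n_{t-1}$.**
>
> 1. If there is a global commitment, output its string and go to Step 4.
> 2. Every length with a commitment is open. For every other $\ell\le n$, run Search$(\ell)$. The length is open if a rule is returned, and known otherwise. All lengths above $n$ are known, since they have no examples.
> 3. Choose an action whose cost is within $1/(t(t+1))$ of the minimum, and record its charges.
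>    - (a) If it is a string $y$, output $y$ and store it together with $n$. With probability $\theta_n$, commit globally to $y$.
>    - (b) If it is a length with a commitment, output the committed string.
>    - (c) If it is a length $\ell$ whose search returned $(P,y)$, output $y$ and store the rule. With probability $\theta_\ell$, commit length $\ell$ to $y$.
> 4. Read $x_t$ and let $\ell=|x_t|$. If Step 2 was run and $\ell$ was known, set $A_\ell=S_{t-1}^\ell\cup\{x_t\}$. Update the sketch and the count of examples of length $\ell$. Delete every direct output and commitment equal to $x_t$, and every rule with head $x_t$. If $\ell>n$, cancel the global commitment.
>
> The generator *aborts*, and outputs the empty string from then on, if for some $\ell$ it would hold more than $M_\ell$ rules of length $\ell$ or more than $M_\ell$ direct outputs from phase $\ell$.

The hypotheses of Lemma 10 hold. For the next two lemmas, fix seeds for which the sketches are correct, and consider the run up to a possible abort.

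**Lemma 11 (Bounded Charges).** *After every round, $\sum_ju_j\le2$. Consequently $C_j\le3\log(2j)$ whenever $A\subseteq L_j$.*

*Proof.* The set $A$ and the counts $q_j$ only grow, and deletions only lower $C_j$. So a weight can increase only through a charge in Step 3.

Suppose action $a$ is chosen in round $t$. Let $a'$ be the length $|x_t|$ if that length is open, and the string $x_t$ otherwise. In both cases $a'$ was an available action. The charge multiplies $u_j$ by $2^{c_j(a)}\le1+c_j(a)$, since $c_j(a)\in[0,1]$.

Step 4 multiplies $u_j$ by at most $1-c_j(a')$. If $a'=x_t$, this holds because $x_t$ enters $A$. If $a'$ is a length and $c_j(a')>0$, then $q_j$ increases by one, which contributes the factor $1-1/(q_j+2)\le1-\beta_j$.

The new weight is therefore at most $u_j(1+c_j(a)-c_j(a'))$. The total increases by at most $\mathrm{cost}(a)-\mathrm{cost}(a')\le1/(t(t+1))$. It starts at most $1$, so it never exceeds $2$. If $A\subseteq L_j$, this gives $2^{C_j}\le2(q_j+1)/\pi_j\le4j^3$. ∎

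**Lemma 12 (No Overflow).** *The generator aborts with probability at most $\eta/4$.*

*Proof.* Fix $\ell$ and one of the at most $2^{\ell+1}$ values $D$ taken by the sets $S_t^\ell$. Call a rule of length $\ell$ *late* if it is chosen in a round $t$ with $S_{t-1}^\ell\subseteq D$ and its head is outside $D$. Whether a rule is late is determined before its coin is tossed.

If the coin of a late rule succeeds, length $\ell$ stays committed until the head arrives. From then on the examples of length $\ell$ are no longer contained in $D$. So no further rule is late. Hence there are more than $M_\ell$ late rules with probability at most $(1-\theta_\ell)^{M_\ell}$. In a round with $S_{t-1}^\ell=D$, every stored or newly chosen rule of length $\ell$ is late.

For direct outputs, fix one of the at most $2^{\ell+1}$ rounds $\tau$ of phase $\ell$. Call a direct output late if it is chosen in a round $t\le\tau$ of phase $\ell$ and lies outside $S_{\tau-1}$. If its coin succeeds, the global commitment lasts through round $\tau$. So again there are more than $M_\ell$ late outputs with probability at most $(1-\theta_\ell)^{M_\ell}$. Every direct output from phase $\ell$ that is stored or newly chosen in round $\tau$ is late.

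By (1), the union of these events has probability at most $\sum_\ell2^{\ell+2}(1-\theta_\ell)^{M_\ell}\le\eta/4$. ∎

*Proof of Theorem 3.* Suppose the sketches are correct. Before an abort, every output is unseen, by Lemma 9 and because commitments are deleted on arrival. So we count outputs outside $K=L_i$.

We always have $A\subseteq K$. A deleted direct output lies in $K$, so $C_i$ never decreases. Lemmas 10 and 11 now bound three kinds of rounds.

- (i) At most $3\log(2i)$ rounds have a phase covering $i$ and a direct output outside $K$. Each adds $1$ to $C_i$.
- (ii) At most $2\log(2i)$ rounds store a rule with a length covering $i$ and a head outside $K$.
- (iii) At most $6(q+2)\log(2i)$ rounds have a phase covering $i$ and choose a length that does not cover $i$. Each adds $\beta_i>1/(2(q+2))$ to $C_i$.

In a round of kind (i) or (ii), the commitment probability is $\theta_\ell$ for some $\ell$ covering $i$. Then $\log(2i)\le b+\ell+1$, so $\theta_\ell\le\eta/(10\log(2i))$. There are at most $5\log(2i)$ such rounds, and the kind of a round is determined before its coin is tossed. Hence one of them leads to a commitment with probability at most $\eta/2$.

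With probability at least $1-\eta$, then, the sketches are correct, there is no abort, and no such commitment is made. On this event every commitment at a length covering $i$ is to a string of $K$. The same holds for every global commitment in a phase covering $i$, because a global commitment does not outlive its phase. So every mistake in such a phase is of kind (i), (ii) or (iii).

If $i\le2^b$, every length covers $i$, and there are at most $5\log(2i)$ mistakes. In general, a round whose phase does not cover $i$ has $t\le q+1$. The total is then at most
$$q+1+5\log(2i)+6(q+2)\log(2i)\le(18+7q)\log(2i).$$

It remains to bound the memory. The sketches, the rules and the commitments of lengths take $\mathrm{poly}(b,n_t,1/\eta)$ bits. The weights $u_j$ are determined by the following data, which we call the *ledger*:

- the number of examples of each length;
- the snapshots, each of which is empty or consists of one string added to a simple or empty set;
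- the at most $\sum_{\ell\le n_t}M_\ell$ stored direct outputs, with their phases;
- for each $\lambda\le n_t$, the total charge of the length actions to an index whose least covering length is $\lambda$.

Each total in the last item depends only on $\lambda$ and is a dyadic rational of $O(n_t+1)$ bits. The global commitment refers to a stored direct output. So the only difficulty is that a direct output may be much longer than $n_t$.

To handle this, choose an exact minimizer in Step 3. If it is a string longer than the phase, take the first such minimizer in length-lexicographic order. This string is determined by the current ledger, so we store a copy of the ledger in its place. Inside the copy, earlier long outputs are represented by pointers to their own copies. Pointers lead backwards in time, so every string can be recovered.

Whenever $n_t$ grows, and before any deletion, we write out in full each such string of length at most $n_t$, wherever it is referenced. A string is deleted only when it arrives, and by then it has length at most $n_t$. So no pointer becomes invalid. There are polynomially many copies, each of polynomial size. ∎

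Theorem 4 follows by restricting the length of direct outputs; see Appendix A.

The same sketches also remove the generation gap of Flammarion et al. (2026) when the examples are distinct.

**Corollary 13 (Identification).** *Suppose the collection has at most $2^b$ languages and the stream enumerates an infinite target $K$. If the sketches are correct, they also suffice to identify $K$ in the limit.*

*Proof.* Each $L_j\cap\Sigma^\ell$ is simple: take all $j_a=j$. So the sketches decide whether it equals $S_t^\ell$. Report an index $j$ that passes this test on the longest initial interval of lengths up to $n_t$. Choose $\ell^*$ such that every language other than $K$ differs from $K$ at some length at most $\ell^*$. Eventually $K$ passes all tests up to $\ell^*$ and no other language does. ∎

For $\mathcal C_{s,2}$ one can take $\ell^*=2s-2$ and discard the longer sketches. This gives exact identification in $\mathrm{poly}(s,1/\eta)$ space. It does not contradict the exponential lower bound of Flammarion et al. (2026), whose hard streams repeat strings.

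## 4 Lower Bounds

We now prove Theorem 5. The target will contain all strings of some length except for a hidden set $Z$ of density $\varepsilon$. We show that a generator with small memory keeps making mistakes at rate $\Omega(\varepsilon)$ for far longer than $1/\varepsilon$ rounds.

We cut the stream into batches and bound what the memory can carry out of each batch. This approach to memory lower bounds is used by Shamir (2014) and by Dagan and Shamir (2018). The additional difficulty here is that a mistake has probability only about $\varepsilon$, so we need multiplicative estimates. We obtain them by conditioning on the output lying in $Z$.

A tuple *avoids* $Z$ if none of its entries lies in $Z$.

**Lemma 14 (One Batch).** *Let $\Omega$ be a finite set, and let $Z$ be a random set with $\Pr[x\in Z]\le\kappa$ for all $x\in\Omega$. Let $E\subseteq\Omega^p$ have density $\alpha>0$. Let $f(Z)$ and $g(Z)$ be the fractions of $E$ and of $\Omega^p$, respectively, that avoid $Z$. Then*
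$$\mathbb E\,(g(Z)-f(Z))_+\le\kappa\sqrt{p\ln(1/\alpha)/2}.$$

*Proof.* For $\mathbf x\in\Omega^p$ put $\varphi(\mathbf x)=\Pr_Z[g(Z)>f(Z)\text{ and }\mathbf x\text{ avoids }Z]$. For uniform $\mathbf x$, the quantity to be bounded is $\Delta=\mathbb E\varphi-\mathbb E[\varphi\mid E]$.

Changing one entry of $\mathbf x$ changes $\varphi$ by at most $\kappa$. The bounded differences inequality (McDiarmid, 1989) therefore gives $\mathbb Ee^{\lambda(\mathbb E\varphi-\varphi)}\le e^{\lambda^2p\kappa^2/8}$ for all $\lambda>0$. By Jensen's inequality on $E$, the left side is at least $\alpha e^{\lambda\Delta}$. Take logarithms and optimize $\lambda$. ∎

**The hard languages.** Let $d$ be large, and put
$$n=100d,\qquad\varepsilon=2^{-d},\qquad B=\lfloor2^{d/20}\rfloor,\qquad T=B\,2^d.$$
View a string of $X=\Sigma^n$ as $d$ consecutive blocks $x^{(1)},\ldots,x^{(d)}\in\mathbb F_2^{100}$. Let $\mathrm{dist}(x,y)$ be the number of blocks in which $x$ and $y$ differ.

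Choose nonzero vectors $v_j\in\mathbb F_2^{100}$, bits $z_j$ and a bit $e$, all uniformly and independently. Define
$$Z=\{x\in X:\langle v_j,x^{(j)}\rangle=z_j\text{ for all }j\le d\},\qquad K=(X\setminus Z)\cup\{w:|w|>n,\ w\text{ starts with }e\}.$$
A DFA for $K$ tracks the position, the first bit, and either the running parity or the fact that a check has failed. It has at most $6n+3$ states.

We always have $|Z|=\varepsilon|X|$. For $x,y\in X$,
$$\Pr[y\in Z]=\varepsilon,\qquad\Pr[x\in Z\mid y\in Z]\le2^{-\mathrm{dist}(x,y)}.\tag{2}$$
Indeed, conditioning on $y\in Z$ leaves the $v_j$ uniform and independent. Then $x\in Z$ requires $\langle v_j,x^{(j)}-y^{(j)}\rangle=0$ for every $j$.

**Proposition 15 (Persistent Mistakes).** *Let $d$ be sufficiently large, and let $x_1,\ldots,x_T$ be independent and uniform in $X\setminus Z$. A generator with $m\le B$ bits of memory makes a mistake in each round $t\le T$ with probability at least $\varepsilon/5$.*

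*Proof.* Fix $t$ and all the generator's coins. Let $\nu$ be the uniform measure on $X^{t-1}$. Given $Z$, a sequence $\mathbf x=(x_1,\ldots,x_{t-1})$ has probability
$$(1-\varepsilon)^{-(t-1)}\,\nu(\mathbf x)\,\mathbf 1[\mathbf x\text{ avoids }Z].\tag{3}$$
All $o(1)$ terms below depend only on $d$.

*Cells.* Divide the $t-1$ positions into at most $B$ consecutive batches of size at most $2^d$. The memory states at the ends of the batches determine $y=y_t$. Call $x\in X$ *near* if $y\in X$ and $\mathrm{dist}(x,y)<0.6d$.

Label a sequence by these memory states and by the positions and values of its near examples. A *cell* is the set of all sequences with a given label. The label imposes a separate condition on each batch. So, after removing the near positions, a cell is a product $\prod_hE_h$ with $E_h\subseteq\Omega^{p_h}$. Here $\Omega$ is the set of strings of $X$ that are not near, and $p_h\le2^d$.

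Call a sequence *spread* if any two of its entries agree in at most $d/20$ blocks. The other sequences have $\nu$-measure at most $T^2\,2^d\,2^{-5d}=o(1)$. A spread sequence has at most two near examples. Otherwise three of them would each agree with $y$ in more than $0.4d$ blocks, and these three sets of blocks would cover more than $1.2d-3d/20>d$ blocks.

Hence at most $2^{mB}(T|X|+1)^2\le2^{B^2+205d}$ cells contain a spread sequence. Call such a cell *large* if its measure is at least $2^{-H}$, where $H=B^2+210d$. The large cells have total measure $1-o(1)$.

*An event that forces a mistake.* Fix a large cell $Q$ with output $y$. We define an event $F$ that depends only on $(Z,e)$.

- If $y\notin X$, let $F$ be the event $y\notin K$. It depends only on $e$ and has probability at least $1/2$.
- If $y$ is one of the near examples, let $F$ be the event that no near example lies in $Z$. It has probability at least $1-2\varepsilon\ge1/2$.
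- Otherwise, let $F$ be the event that $y\in Z$ and no near example lies in $Z$. Each near example has distance at least $1$ from $y$. If there are two, they are at distance at least $0.95d$ from each other, so one has distance at least $2$ from $y$. By (2), $\Pr[F]\ge\varepsilon(1-\frac12-\frac14)$.

In every case $\Pr[F]\ge\varepsilon/4$, and round $t$ is a mistake if $F$ holds and $\mathbf x\in Q$. Moreover, (2) gives
$$\Pr[x\in Z\mid F]\le\kappa:=4\cdot2^{-0.6d}\qquad\text{for all }x\in\Omega.$$

*The probability of the cell given $F$.* Let $f_h(Z)$ and $g_h(Z)$ be the fractions of $E_h$ and of $\Omega^{p_h}$ that avoid $Z$. The near examples avoid $Z$ on $F$, so (3) gives
$$\Pr[\mathbf x\in Q\mid F]=\nu(Q)\,(1-\varepsilon)^{-(t-1)}\ \mathbb E\Big[\prod_hf_h\ \Big|\ F\Big].\tag{4}$$

The near strings have density at most $2^d2^{-40d}$ in $X$. So $Z\cap\Omega$ has density at most $\varepsilon'=\varepsilon/(1-2^{-39d})$ in $\Omega$, and $g_h\ge(1-\varepsilon')^{p_h}\ge1/4$. Since $f_h\ge g_h\big(1-(g_h-f_h)_+/g_h\big)$, we obtain
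$$\prod_hf_h\ \ge\ (1-\varepsilon')^{t-1}\Big(1-4\sum_h(g_h-f_h)_+\Big).$$

Let $\alpha_h$ be the density of $E_h$ in $\Omega^{p_h}$. Then $\prod_h\alpha_h\ge\nu(Q)\ge2^{-H}$. Apply Lemma 14 to the law of $Z$ given $F$, and then the Cauchy–Schwarz inequality:
$$\sum_h\mathbb E[(g_h-f_h)_+\mid F]\le\kappa\sum_h\sqrt{2^d\ln(1/\alpha_h)}\le\kappa\sqrt{2^dBH}=O(2^{-d/40}).$$
Finally,
$$\Big(\frac{1-\varepsilon'}{1-\varepsilon}\Big)^{t-1}\ge1-4T\varepsilon\,2^{-39d}=1-o(1).$$
So the right side of (4) is at least $(1-o(1))\nu(Q)$.

The cells are disjoint. Summing over the large ones, the probability of a mistake is at least $(1-o(1))\varepsilon/4\ge\varepsilon/5$. ∎

*Proof of Theorem 5.* Let $d$ be the largest integer with $600d+3\le s$ and $2^d\le1/(10\eta)$. Then $K\in\mathcal C_{s,2}$ and $B=\min\{2^s,1/\eta\}^{\Omega(1)}$. If $m>B$ we are done.

Otherwise, Proposition 15 gives at least $T\varepsilon/5=B/5$ expected mistakes in $T$ rounds. The examples fail to be distinct with probability at most $2T^2/|X|=o(1/T)$, so such streams contribute $o(1)$ to this expectation. The generator's guarantee applies to all other streams. Hence
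$$B/5\le R+\eta T+o(1)\le R+B/10+o(1),$$
and $R\ge B/11$.

If $R$ bounds the expected number of mistakes, choose $d$ subject only to $600d+3\le s$. The same argument gives $m>B$ or $R\ge B/5-o(1)$. ∎

## 5 Conclusion

On fixed streams of distinct examples, polynomial memory suffices for the logarithmic mistake bound known for unlimited memory. This holds for arbitrary collections, and the same generator succeeds in the limit on targets of any size. The memory must grow polynomially with the inverse failure probability, already for regular languages.

We have not optimized the polynomials, and the exact exponent of $1/\eta$ is open. It also remains to determine for which collections the $\log\log$ term of Theorem 4 can be removed, and whether the memory bound survives noisy examples.

## Organization of the Appendix

- Appendix A constructs the sketch and proves Theorem 4.
- Appendix B proves Theorem 6.

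## A Deferred Proofs for the Upper Bounds

*Proof of Lemma 7.* We combine the isolation technique of Valiant and Vazirani (1986) with a polynomial fingerprint. Identify $\Sigma^\ell$ with $\mathbb F_2^\ell$.

For each $h\in\{1,\ldots,\ell+1\}$, draw $\lceil8\ln(2/\delta)\rceil$ independent *buckets*. Each is the zero set of a uniformly random affine map $\mathbb F_2^\ell\to\mathbb F_2^h$. If $D\ne\emptyset$, choose $h$ with $p=|D|2^{-h}\in(1/4,1/2]$. By pairwise independence, a bucket for this $h$ contains exactly one element of $D$ with probability at least $p(1-p)\ge1/8$. So some bucket does, except with probability $\delta/2$.

Let $J$ be the number of buckets. Take the smallest field of characteristic two with at least $2J4^\ell/\delta$ elements, and a uniform element $\xi$ of it. Put $\phi(D)=\sum_{x\in D}\xi^{\mathrm{val}(x)}$, where $\mathrm{val}(x)<2^\ell$ is the integer with binary expansion $x$. The sketch $\sigma(D)$ lists $\phi(D\cap V)$ for all buckets $V$. It is linear under symmetric difference.

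The decoder looks for a bucket $V$ and a string $z$ with $\phi(D\cap V)=\phi(\{z\})$. It returns $z$ if it finds such a pair, and "empty" otherwise. If $D\cap V\ne\{z\}$, this equation makes $\xi$ a root of a nonzero polynomial of degree less than $2^\ell$. A union bound over the $J2^\ell$ pairs shows that a false match has probability at most $\delta/2$. The space bounds are immediate from the construction. ∎

*Proof of Theorem 4.* We make two changes to the algorithm of Section 3.4.

1. In phase $n$, a string is an action only if its length is at most $(b+n+1)^2$.
2. Call round $t$ a *jump* if $|x_t|>(b+n+1)^2$. After a jump, undo the charges of that round and discard its direct output, if there is one.

Each jump at least squares the number $b+n+1\ge2$. So the first $t$ rounds contain at most $\log\log(b+n_t+1)$ jumps.

*Mistakes.* Lemmas 10 and 12 hold with the same proofs. Lemma 11 holds as well: outside jumps the comparison action $a'$ is still available, and in a jump no weight $u_j$ increases.

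In the proof of Theorem 3, restrict kinds (i) and (iii) to rounds that are not jumps. The stream determines in advance which rounds are jumps. A global commitment made in a jump is cancelled in the same round, so its coin does not matter. The proof then goes through, with at most one additional mistake for each jump that reaches Step 3.

*Workspace.* All direct outputs now have polynomial length and are stored in full. Each step is an exhaustive search or a sum over objects of polynomial length. These objects are indices up to $2^{b+n}$, strings of length at most $(b+n+1)^2$, and descriptions of simple sets.

The rule weights are dyadic rationals with polynomially many bits, so Search can be carried out exactly. In particular, $\sigma(G)$ is computed by enumerating $G$.

By Lemma 11, a covered index with $u_j\ne0$ has $C_j\le3(b+n+1)$. The machine aborts if this fails, which requires an incorrect sketch. A cost is thus a sum of at most $2^{b+n}$ terms, each computable to any polynomial number of bits in polynomial space. Since $t\le2^{n+1}$, this precision suffices for the tolerance in Step 3.

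*Finite collections of regular languages.* If only finitely many jumps reach Step 3, the mistakes are already finite. Otherwise, infinitely many strings enter $A$. The languages that contain $A$ at all times then have an infinite intersection $I$, and all other languages eventually have $u_j=0$.

The language $I$ is regular. By pumping, it contains a string with length in $(n,(b+n+1)^2]$ for every large $n$. So the minimum cost is eventually zero, and the cost of the chosen action tends to zero. But $u_i\ge\pi_i/(q+1)$, and a nonzero charge to $i$ is at least $1/(2(q+2))$.

Hence, from some round on, the phase covers $i$ and the chosen action has charge zero to $i$, in jumps as well. After that round, only the finitely many mistakes of kind (ii) can occur. ∎

## B Deferred Proofs for the Lower Bounds

*Proof of Theorem 6.* For $e\in\{0,1\}$, let $K_e=\Sigma^n\cup\{w:|w|>n,\ w\text{ starts with }e\}$, and put $N=2^n$. All examples will come from $\Sigma^n$, so they are valid for both targets. An output outside $\Sigma^n\setminus S_{t-1}$ is a mistake for at least one target. Hence, with probability at least $0.8$, at most $2R$ counted rounds have such an output.

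*Adaptive streams.* We use an encoding argument in the style of Chakrabarti, Ghosh and Stoeckl (2022). The adversary first presents a uniformly random set $S\subseteq\Sigma^n$ of size $N/2$, in sorted order. In each of the next $N/2$ rounds, it presents $y_t$ if $y_t\in\Sigma^n\setminus S_{t-1}$. Otherwise it presents the first unseen string of $\Sigma^n$, and we call the round *exceptional*.

Fix the generator's coins so that at least a $0.8$ fraction of the sets $S$ lead to at most $2R$ exceptional rounds. Suppose we know the memory state after $S$, together with the times and examples of the exceptional rounds. Then we can replay the second half of the stream, which lists $\Sigma^n\setminus S$. Therefore
$$2^m(N^2+1)^{2R}\ge0.8\binom N{N/2},$$
and $m+2R(2n+1)\ge N-O(n)$.

*Repeated examples.* In the Index problem, Alice holds $z\in\{0,1\}^p$ and sends one message to Bob, who holds $a\le p$ and must output $z_a$. A randomized protocol with success probability $2/3$ needs $\Omega(p)$ bits, even with public coins (Kremer, Nisan and Ron, 1999).

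Let $h$ be the power of two with $128(R+1)\le h<256(R+1)$. If $2h>N$, then $R+1=\Omega(N)$ and we are done. Otherwise put $p=N/(2h)$, and partition $\Sigma^n$ into sets $V_{j,0},V_{j,1}$ of size $h$, for $j\le p$.

Alice feeds the generator $V_{j,z_j}$ for every $j$ and sends its state. Bob feeds it $V_{j,0}\cup V_{j,1}$ for every $j\ne a$. The unseen strings of $\Sigma^n$ now form exactly the set $V^*=V_{a,1-z_a}$.

Bob runs $h$ more rounds. In the $r$-th of them, he tosses a fair coin and accordingly feeds the $r$-th string of $V_{a,0}$ or of $V_{a,1}$. The whole stream is independent of the generator's coins, and each string occurs at most twice.

Call one of these last rounds *off* if its output is outside $V^*$. Such an output lies outside $\Sigma^n\setminus S_{t-1}$. The round is counted exactly when Bob's coin selects $V^*$, and that coin is independent of the output and of the past. By the Chernoff bound, the probability that at least $h/2$ rounds are off while at most $2R\le h/8$ of them are counted is at most $e^{-h/32}<0.02$.

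So with probability at least $0.78$, most of the last $h$ outputs lie in $V^*$, and Bob recovers $z_a$. Thus $m=\Omega(N/(R+1))$, which gives $m+R\ge2^{\Omega(n)}$. ∎
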